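# A short proof that Hamiltonicity in random graphs is born resilient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery, and independently Nenadov, Steger and Trujić, proved that once the random graph process has minimum degree 2, it stays Hamiltonian after the deletion of up to a $(1/2-\varepsilon)$-fraction of the edges at each vertex. We give a short, self-contained proof. The new step is deterministic. Every connected non-Hamiltonian graph with a sparse spanning expander lies in a graph that is determined by a sparse subgraph and has linearly many vertices of degree at most about half its order. This step is proved by a greedy choice and a double count, and one union bound transfers it to random graphs. The same proof gives Montgomery's theorem on $k$-cores, for all large $k$ simultaneously.

## 1. Introduction

The random graph process $(G_M)_{0\le M\le\binom n2}$ starts from the empty graph on $[n]$ and adds the edges of $K_n$ in uniformly random order. A graph $J$ is *$\alpha$-resiliently Hamiltonian* if it is Hamiltonian after the deletion of any edge set that has at most $\alpha\deg_J(v)$ edges at each vertex $v$. The *$k$-core* of a graph is its largest subgraph with minimum degree at least $k$. We write *whp* for "with probability tending to 1 as $n\to\infty$".

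**Theorem 1** (Montgomery [14, Theorem 1.2]; Nenadov, Steger and Trujić [15]). *Let $\varepsilon>0$. Whp every $G_M$ with minimum degree at least 2 is $(1/2-\varepsilon)$-resiliently Hamiltonian, but not $(1/2+\varepsilon)$-resiliently Hamiltonian.*

**Theorem 2** (for each fixed $k$, Montgomery [14, Theorem 1.3]). *For each $\varepsilon>0$ there is $k_0$ such that whp the following holds for all $k\ge k_0$ and all $M$. If the $k$-core of $G_M$ is non-empty, then it is $(1/2-\varepsilon)$-resiliently Hamiltonian, but not $(1/2+\varepsilon)$-resiliently Hamiltonian.*

### Previous work

Without resilience, Theorem 1 is due to Bollobás [5] and to Ajtai, Komlós and Szemerédi [1]. The corresponding result for $k$-cores, with $k\ge15$ fixed, is due to Krivelevich, Lubetzky and Sudakov [12]. Sudakov and Vu [19] obtained the constant $1/2$ in $G(n,p)$ for $p>\log^4n/n$, and Lee and Sudakov [13] obtained it for $p\gg\log n/n$. Ben-Shimon, Krivelevich and Sudakov [4] obtained $1/3$ down to the Hamiltonicity threshold.

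I know of two proofs of Theorem 1.

- The proof in [15] combines rotation–extension with a separate treatment of vertices of tiny and atypical degree. It invokes the Lee–Sudakov theorem for $M\ge Cn\log n$.
- The proof in [14] lengthens a longest path in $n$ rounds, using pairs of "booster" edges. A union bound over sparse expanders supplies many candidates for the first edge. In each round these are randomly thinned to a helper graph. A second union bound, over pairs of sparse graphs, supplies the second edge. This scheme was later adapted to random regular graphs [6].

There is also a Dirac-type theorem for sparse pseudorandom graphs [8]. It uses sparse regularity and the Hamiltonicity of expanders, and its minimum degree hypothesis fails at the hitting time.

### What is new

The contribution is the proof, and specifically the deterministic container lemma, Lemma 4. Together with a routine union bound (Lemma 5), it replaces the booster machinery of [14, Section 3]. There are no helper graphs and no rounds of path lengthening, and no probability estimate involves rotations.

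Besides Theorems 1 and 2, we recover Montgomery's general criterion [14, Theorem 1.6 and Lemma 1.7], as Proposition 6. The only results used without proof are Chernoff's inequality and the fact that $G(n,0.9\log n/n)$ whp has an isolated vertex (see [9] for both). In particular, we need no earlier results on $k$-cores. The proof of Theorem 1 is complete at the end of Section 4.

Several ideas are borrowed:

- Encoding a set by a small, greedily chosen subset is the idea of the container method [10, 2, 18], although we use no container theorem.
- The double count is a form of the crossing argument of Dirac [7] and Ore [16], which also underlies Montgomery's booster pairs.
- The union bound over sparse subgraphs comes from [3, 13].
- The maximum cut argument for sharpness and the construction of sparse expanders follow [14]; see also [11].
- Sandwiching the process between two binomial random graphs is standard, and is also done in [15].

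### Notation and tools

Write $N_R[U]$ for the set consisting of $U$ and all its neighbours in $R$. A graph $R$ is *$s$-expanding* if $|N_R[U]|\ge3|U|$ whenever $|U|\le s$. Write $e_R(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ with $xy\in E(R)$.

Given $\varepsilon$, call a spanning subgraph $H$ of $J$ *residual* if $\deg_H(v)\ge(1/2+\varepsilon)\deg_J(v)$ for all $v$. Thus $J$ is $(1/2-\varepsilon)$-resiliently Hamiltonian exactly when all its residual subgraphs are Hamiltonian.

We use Chernoff's inequality in the following form. If $Z$ is a sum of independent $[0,1]$-valued variables and $\mathbb EZ\le\mu$, then $\mathbb P(|Z-\mathbb EZ|\ge a)\le2e^{-a^2/(3\mu)}$ for $0\le a\le\mu$. For binomial $Z$, Markov's inequality also gives
$$\mathbb P(Z\le a)\le e^a\,\mathbb Ee^{-Z}\le e^{a-0.6\,\mathbb EZ}.\tag{1}$$

## 2. Containers for non-Hamiltonian graphs

Let $\operatorname{End}(R)$ be the set of ordered pairs $(x,y)$ such that some longest path of $R$ runs from $x$ to $y$.

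Given a path $v_0\dots v_\ell$ and an edge $v_\ell v_i$ with $i<\ell$, the *rotation* by this edge is the path $v_0\dots v_iv_\ell v_{\ell-1}\dots v_{i+1}$. It has the same vertices and the same start, and it ends at the successor of $v_i$. We include the proof of Pósa's classical lemma for completeness.

**Lemma 3** (Pósa [17]). *If $R$ is $s$-expanding and $x$ is an end of a longest path of $R$, then $(x,y)\in\operatorname{End}(R)$ for more than $s$ vertices $y$.*

*Proof.* Let $P$ be a longest path starting at $x$. Let $Y$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations in $R$. Let $Y^*$ consist of $Y$ and its neighbours along $P$. Then $|Y^*|<3|Y|$, because $Y$ contains the last vertex of $P$.

A rotation removes only an edge with an end in $Y$. So a vertex $z\in V(P)\setminus Y^*$ has the same neighbours along all these paths. If $z$ were adjacent to some $y\in Y$, rotation by $yz$ would put one of those neighbours in $Y$, contradicting $z\notin Y^*$. Also, $Y$ has no neighbour outside $P$, since $P$ is longest. Thus $N_R[Y]\subseteq Y^*$, which forces $|Y|>s$. ∎

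**Lemma 4** (containers). *Fix $0<\varepsilon\le1/2$. There is a map $F$, assigning to each graph $R$ a graph $F(R)$ on the same vertex set, with the following property. Let $H$ be a connected non-Hamiltonian graph on $m\ge3$ vertices with an $(m/6)$-expanding spanning subgraph $R_0$. Then $H$ has a spanning subgraph $R$ such that*

*(a) $e(R)\le e(R_0)+145m/\varepsilon$ and $H\subseteq F(R)$;*

*(b) at least $m/12$ vertices have degree at most $(1+\varepsilon)m/2$ in $F(R)$.*

*Proof.* For a graph $R$ on $m$ vertices, put $\lambda=\varepsilon m/144$. Let the edges of $F(R)$ be all pairs $yz$ of distinct vertices such that

- **(F1)** $R+yz$ has no path longer than the longest paths of $R$;
- **(F2)** $(y,z)\notin\operatorname{End}(R)$;
- **(F3)** $|\operatorname{End}(R+yz)\setminus\operatorname{End}(R)|\le\lambda$.

This definition does not involve $H$.

(a) Start with $R$ equal to the union of $R_0$ and a longest path of $H$. While some edge of $H$ violates (F3), add it to $R$. The length of a longest path never changes, so $\operatorname{End}(R)$ only grows, and it gains more than $\lambda$ pairs at each step. Hence there are at most $m^2/\lambda=144m/\varepsilon$ steps, which gives the bound on $e(R)$.

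At the end, every edge of $H$ satisfies (F1) and (F3). An edge violating (F2) would close a longest path of $H$ into a cycle. This cycle is not spanning, so connectivity would give a longer path in $H$. Hence $H\subseteq F:=F(R)$.

(b) Call a triple $(x,y,z)$ *useful* if $yz\in E(F)$ and $\operatorname{End}(R+yz)\setminus\operatorname{End}(R)$ contains a pair with first vertex $x$. By (F3), there are at most $\lambda m^2$ useful triples.

Suppose (b) fails. By Lemma 3, more than $m/6$ vertices are ends of longest paths of $R$, and each of them has more than $m/6$ partners in $\operatorname{End}(R)$. So more than $(m/12)^2$ pairs $(x,y)\in\operatorname{End}(R)$ satisfy
$$\deg_F(x),\ \deg_F(y)>(1+\varepsilon)m/2.$$

Fix such a pair, and a longest path $P$ of $R$ from $x$ to $y$. By (F1), every $F$-neighbour $z$ of $y$ lies on $P$. Let $z^+$ be its successor on $P$. Rotation by $yz$ and (F1) give
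$$(x,z^+)\in\operatorname{End}(R+yz).$$
The vertices $z^+$ are distinct, so at least $\deg_F(y)+\deg_F(x)-m>\varepsilon m$ of them are $F$-neighbours of $x$. For these, (F2) gives $(x,z^+)\notin\operatorname{End}(R)$, so $(x,y,z)$ is useful.

We have found more than $(m/12)^2\cdot\varepsilon m=\lambda m^2$ useful triples, a contradiction. ∎

## 3. Transfer to random graphs

A random graph has about the expected number of edges in any graph determined by one of its sparse subgraphs.

**Lemma 5.** *For each $0<\eta\le1$ there is $\delta>0$ with the following property. Let $pn\ge150/\eta^2$, and let $F$ be any fixed map from subgraphs of $K_n$ to subgraphs of $K_n$. With probability at least $1-2e^{-n}$, the graph $G=G(n,p)$ satisfies*
$$\big|e_{G\cap F(R)}(X,Y)-p\,e_{F(R)}(X,Y)\big|\le\eta pn^2\tag{2}$$
*for all $X,Y\subseteq[n]$ and all $R\subseteq G$ with $e(R)\le2\delta pn^2$.*

*Proof.* Choose $\delta\le\eta/8$ with $2\delta\log(1/\delta)+\delta\le\eta^2/48$. Fix $X$, $Y$ and $R\subseteq K_n$ with $e(R)\le2\delta pn^2$.

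Let $Z$ be the contribution to $e_{G\cap F(R)}(X,Y)$ from edges outside $R$. It is independent of the event $R\subseteq G$. The edges of $R$ contribute between $0$ and $2e(R)\le\eta pn^2/2$ to each of the two terms on the left of (2). So a failure of (2) implies $|Z-\mathbb EZ|\ge\eta pn^2/2$. By Chernoff's inequality for $Z/2$, with $\mu=pn^2/2$, this has probability at most $2e^{-\eta^2pn^2/24}$.

Summing over the vertex set and the edge set of $R$,
$$\sum_R\mathbb P(R\subseteq G)\le2^n\sum_{j\le2\delta pn^2}\binom{n^2}{j}p^j\le2^n\delta^{-2\delta pn^2}(1+\delta p)^{n^2}\le2^ne^{\eta^2pn^2/48}.$$
There are $4^n$ pairs $(X,Y)$. So the total failure probability is at most $2\cdot8^ne^{-\eta^2pn^2/48}\le2e^{-n}$. ∎

The constant map $F\equiv K_n$ gives the usual edge distribution estimate. If $pn$, and hence $n$, is large in terms of $\theta>0$, then with probability at least $1-2e^{-n}$,
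$$\big|e_G(X,Y)-p|X||Y|\big|\le\theta pn^2\qquad\text{for all }X,Y\subseteq[n].\tag{3}$$

**Proposition 6.** *For each $0<\varepsilon\le1/2$ there is $\delta>0$ such that for each $0<\gamma\le1$ there is $C$ with the following property. If $pn\ge C$, then with probability at least $1-4e^{-n}$ the graph $G=G(n,p)$ satisfies the following for every $V\subseteq[n]$ with $|V|\ge\varepsilon n$.*

*(a) If a residual subgraph $H$ of $G[V]$ has a $\gamma n$-expanding spanning subgraph with at most $\delta pn^2$ edges, then $H$ is Hamiltonian.*

*(b) $G[V]$ is not $(1/2+\varepsilon)$-resiliently Hamiltonian.*

Taking $\gamma=\varepsilon/8$ gives [14, Theorem 1.6 and Lemma 1.7].

*Proof.* Let $\eta=\varepsilon^3/100$ and $\theta=\gamma\eta$. Take $\delta$ from Lemma 5, and let $C$ be large. Assume that (2) holds for the map $F$ of Lemma 4, and that (3) holds. Put $m=|V|$.

(a) By (3), we have $e(H)\le pn^2$ and
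$$e_H(X,V)\ge(1/2+\varepsilon)p|X|m-\theta pn^2\qquad\text{for all }X\subseteq V.\tag{4}$$

We first make large sets expand. Let $A\subseteq D\subseteq V$ with $|A|\ge\gamma n$ and $|D|\le m/2$. By (3) and (4),
$$e_H(A,V\setminus D)\ge e_H(A,V)-e_G(A,D)\ge\varepsilon p|A|m-2\theta pn^2\ge cpn^2,$$
where $c=\varepsilon^2\gamma/2$. Choose $\lceil2n/c\rceil$ edges of $H$ independently and uniformly at random. The probability that, for some such $(A,D)$, no chosen edge joins $A$ to $V\setminus D$ is at most $4^ne^{-2n}<1$.

So we can add $\lceil2n/c\rceil$ edges of $H$ to the given expanding subgraph and obtain a graph $R_0$ in which $|N_{R_0}[A]|>m/2$ whenever $|A|\ge\gamma n$. This graph is $(m/6)$-expanding. The vertex set $A$ of any component has $N_{R_0}[A]=A$, so $|A|>\gamma n$, and hence $|A|>m/2$. Thus $R_0$ and $H$ are connected.

Suppose $H$ is not Hamiltonian. Take $R$ from Lemma 4, and let $X$ be the set of at least $m/12$ vertices given by Lemma 4(b). As $C$ is large,
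$$e(R)\le\delta pn^2+\lceil2n/c\rceil+145n/\varepsilon\le2\delta pn^2.$$
Since $H\subseteq G\cap F(R)$, inequality (2) gives
$$e_H(X,V)\le(1/2+\varepsilon/2)p|X|m+\eta pn^2.$$
Together with (4), this yields $\varepsilon|X|m/2\le2\eta n^2=\varepsilon^3n^2/50$. But $\varepsilon|X|m/2\ge\varepsilon^3n^2/24$, a contradiction.

(b) Let $J=G[V]$. An unbalanced bipartite graph is not Hamiltonian. So it suffices to split $V$ into two parts of different sizes such that each vertex $v$ has at most $(1/2+\varepsilon)\deg_J(v)$ neighbours in its own part. In a maximum cut $(A,B)$ of $J$, each $v$ has at most $\deg_J(v)/2$ such neighbours. We may therefore assume $|A|=|B|=m/2$.

Let $L=\{v\in V:\deg_J(v)<1/\varepsilon\}$. By (3), $p|L|m\le n/\varepsilon+\eta pn^2\le2\eta pn^2$. So $L$ has at most $|L|/\varepsilon\le m/4$ neighbours in $J$. The set $A'$ of vertices of $A$ with no neighbour in $L$ therefore has size at least $m/4$. By (3),
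$$(1/2+\varepsilon)e_G(A',V)-e_G(A',B)\ge\varepsilon p|A'|m-2\eta pn^2>0.$$
So some $x\in A'$ has at most $(1/2+\varepsilon)\deg_J(x)$ neighbours in $B$. Move $x$ to $B$. Each neighbour $v$ of $x$ lies outside $L$, and now has at most $\deg_J(v)/2+1\le(1/2+\varepsilon)\deg_J(v)$ neighbours in its own part. No other vertex is affected. ∎

## 4. Proof of Theorem 1

It remains to find the sparse expanding subgraph required by Proposition 6(a).

From now on write $d=pn$, and when discussing $G_M$ take $p=M/\binom n2$. Conditioned on having $M$ edges, $G(n,p)$ is distributed as $G_M$. Since $M$ is its most likely number of edges, this condition has probability at least $n^{-2}$. There are at most $n^2$ values of $M$. Hence *a statement that fails in $G(n,p)$ with probability $O(n^{-5})$, uniformly over a range of $p$, holds whp for all the corresponding $G_M$ simultaneously.*

**Lemma 7.** *Let $12\le t\le d$. With probability $1-O(n^{-5})$, every non-empty set $W$ with $|W|\le(t/(10d))^2n$ spans fewer than $t|W|$ edges of $G(n,p)$.*

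*Proof.* Let $|W|=w=xn$, where $\sqrt x\le t/(10d)$, and put $j=\lceil tw\rceil$. The probability that $W$ spans at least $j$ edges is at most
$$\left(\frac{epw^2}{2j}\right)^j\le\left(\frac{edx}{2t}\right)^j\le\left(\frac{\sqrt x}{7}\right)^{12w}.$$
There are at most $(e/x)^w$ sets of size $w$. So the failure probability is at most $\sum_{w\ge1}2^{-w}(w/n)^5=O(n^{-5})$. ∎

Both theorems become stronger as $\varepsilon$ decreases, so fix $0<\varepsilon\le10^{-4}$. Take $\delta$ from Proposition 6. Decreasing it, we may assume $\delta\le1/2000$. Put $\gamma=(\delta/240)^2/3$, and let $C\ge288/\delta$ be large enough for Proposition 6.

Whp every $G_M$ with $d\ge C$ satisfies the conclusions of Proposition 6 and of Lemma 7 with $t=\delta d/24$. We assume this from now on.

Let $d\ge C$ and $H\subseteq G_M$, and put $K=\lfloor\delta d\rfloor$. Form a *skeleton* of $H$ by selecting $\min\{K,\deg_H(v)\}$ arbitrary edges of $H$ at each vertex $v$. This is a spanning subgraph of $H$ with at most $\delta pn^2$ edges. Call $v$ *light* if $\deg_H(v)<K$.

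**Lemma 8.** *Let $S$ be a skeleton of $H$. If $|U|\le\gamma n$ and $|N_S[U]|<3|U|$, then more than half of the vertices of $U$ are light.*

*Proof.* Otherwise $W=N_S[U]$ spans at least $K|U|/4>(\delta d/24)|W|$ edges. As $|W|\le3\gamma n$, this contradicts Lemma 7. ∎

The last ingredient is the standard fact that vertices of low degree are far apart.

**Lemma 9.** *Whp, for every $G_M$ with minimum degree at least 2, we have $d\ge0.8\log n$, and any two vertices of degree at most $d/1000$ are at distance at least 5.*

*Proof.* If $d\ge20\log n$, then by (1) the probability that $G(n,p)$ has a vertex of degree at most $d/1000$ is at most $ne^{-d/2}\le n^{-9}$. This settles all such $M$.

For the remaining $M$, generate the process by giving the edges of $K_n$ independent uniform labels in $[0,1]$ and adding them in increasing order. Let $G^-$ and $G^+$ consist of the edges with labels at most $0.9\log n/n$ and $21\log n/n$, respectively. Whp $G^-$ has an isolated vertex, $e(G^-)\ge0.4n\log n$ and $e(G^+)\ge10n\log n$. Then every $G_M$ with minimum degree at least 2 and $d<20\log n$ satisfies $G^-\subseteq G_M\subseteq G^+$ and $d\ge0.8\log n$.

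A failure of the distance condition would thus give a path in $G^+$ with $1\le j\le4$ edges whose ends both have degree at most $0.02\log n$ in $G^-$. For a fixed path, the number of edges of $G^-$ from its ends to vertices off the path is binomial with mean $(1.8-o(1))\log n$. This number is independent of the labels on the path. By (1), the expected number of such paths is at most
$$\sum_{j=1}^4n\,(21\log n)^j\,n^{0.04-1.08+o(1)}=o(1).\qquad∎$$

**Proof of Theorem 1.** Assume the conclusion of Lemma 9, and let $G_M$ have minimum degree at least 2. Then $d\ge C$ for large $n$. By Proposition 6(b), $G_M$ is not $(1/2+\varepsilon)$-resiliently Hamiltonian.

Let $H$ be a residual subgraph of $G_M$, and let $S$ be a skeleton of $H$. By Proposition 6(a), it suffices to show that $S$ is $\gamma n$-expanding.

Since $\deg_H(v)>\deg_{G_M}(v)/2\ge1$, both $H$ and $S$ have minimum degree at least 2. Light vertices have degree at most $2\delta d\le d/1000$ in $G_M$, so any two of them are at distance at least 5.

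Suppose $U$ is a minimal set with $|U|\le\gamma n$ and $|N_S[U]|<3|U|$. Every $u\in U$ is within distance 2 of another vertex $f(u)\in U$, since otherwise
$$|N_S[U]|=|N_S[\{u\}]|+|N_S[U\setminus\{u\}]|\ge3+3(|U|-1).$$
By the distance condition, $f$ maps the light vertices of $U$ injectively to vertices that are not light. So at most half of $U$ is light, contradicting Lemma 8. ∎

## 5. Proof of Theorem 2

For cores, the following lemma takes the place of Lemma 9.

**Lemma 10.** *If $d$ exceeds a suitable absolute constant, then with probability $1-O(n^{-5})$ fewer than $n/(6d^2)$ vertices of $G(n,p)$ lie outside its $(d/4)$-core.*

*Proof.* The core is obtained by repeatedly deleting a vertex of degree less than $d/4$. If the conclusion fails, the first $s=\lceil n/(6d^2)\rceil$ deleted vertices send at most $sd/4$ edges to the other vertices. For a fixed set of $s$ vertices, the number of such edges is binomial with mean $ps(n-s)\ge0.9sd$. By (1), the failure probability is at most
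$$\binom ns e^{-0.29sd}\le\big(6ed^2e^{-0.29d}\big)^s\le e^{-sd/4}.$$
Finally, $sd\ge\max\{d,n/(6d)\}\ge\sqrt{n/6}$. ∎

**Proof of Theorem 2.** Keep the constants of Section 4, enlarging $C$ so that Lemma 10 applies for $d\ge C$. Whp every $G_M$ with $d\ge C$ also satisfies Lemma 10, and Lemma 7 with $t=12$ and with $t=d/8$. None of these events depends on $k$. Let $k\ge k_0:=8C^3$.

Consider the first $G_M$ with $d\ge C$. It has $d\le2C$ and at most $Cn$ edges. By Lemma 7 with $t=12$, a non-empty $k$-core of this graph would have more than $n/(4C^2)$ vertices. It would then have more than $kn/(8C^2)\ge Cn$ edges, which is impossible. So a non-empty $k$-core occurs only when $d\ge C$.

Let $J$ be a non-empty $k$-core of some $G_M$. It is an induced subgraph. Let $H$ be a residual subgraph of $J$, and let $S$ be a skeleton of $H$. Light vertices have degree less than $d/4$ in $J$. We claim that $|V(J)|\ge\varepsilon n$ and that fewer than $n/(6d^2)$ vertices are light.

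- If $k\ge d/4$, there are no light vertices, and Lemma 7 with $t=d/8$ gives $|V(J)|>n/6400\ge\varepsilon n$.
- If $k<d/4$, then $J$ contains the $(d/4)$-core, and both claims follow from Lemma 10.

By Proposition 6, it remains to show that $S$ is $\gamma n$-expanding. Suppose $|U|\le\gamma n$ and $W=N_S[U]$ has $|W|<3|U|$. By Lemma 8 and the claim, $|U|<n/(3d^2)$, so $|W|<n/d^2$. But $S$ has minimum degree at least $\min\{K,k/2\}\ge72$, so $W$ spans at least $36|U|>12|W|$ edges. This contradicts Lemma 7 with $t=12$. ∎
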